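# Non-Uniform Linear Antenna Arrays Cannot Exceed Uzkov's $N^2$ Directivity Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest directivity that $N$ isotropic antennas can achieve when they are placed at arbitrary positions on a line. Uzkov showed in 1946 that the endfire directivity tends to $N^2$ as the spacing shrinks to zero. This value is widely quoted as a limit, but the best bound we know for unrestricted spacings is $\pi^2N^2/4$, due to Erdélyi. We prove that $N^2$ is the exact supremum for every $N$, and that it is approached only when the aperture shrinks to zero. Equivalently, every sum $f$ of $N$ exponentials with real frequencies satisfies $\max_{[0,1]}|f|\le N\|f\|_{L^2[0,1]}$, and the constant $N$ is optimal. The proof lets antennas merge into groups, replaces each group by a space of polynomials, and bounds the contribution of each group at an optimum by its size. We also obtain the exact discrete form of the inequality and an extrapolation bound with the optimal constant in the exponent.

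## I. Introduction

The number of antennas in a transceiver is limited by cost and power, so it is natural to ask how much gain $N$ antennas can provide. At half-wavelength spacing, the maximum directivity of a linear array of isotropic elements is $N$. Closely spaced elements can do much better. Uzkov [2] found that the maximum endfire directivity of a uniform linear array (ULA) tends to $N^2$ as the spacing tends to zero. This figure is the usual benchmark for superdirective antennas [3] and for array gain under mutual coupling [4].

A limit at zero spacing does not bound what happens at other spacings. The optimality arguments we know, those of Weston [5] and Parsons [6], concern arrays that are small compared with the wavelength. A non-uniform linear array (NULA) has $N-1$ free spacings, and its directivity is an oscillating function of them. To our knowledge, it has remained open whether some choice of spacings exceeds $N^2$.

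The same question has been studied in approximation theory. There one asks for the least $c_N$ such that
$$
|f(0)|\le c_N\|f\|_{L^2[0,1]}\qquad\text{for all } f(t)=\sum_{n=1}^N a_ne^{i\lambda_nt},\quad \lambda_n\in\mathbb R .
$$
Borwein and Erdélyi [7] proved frequency-independent inequalities at interior points. The order $c_N=O(N)$ is due to Denisov and to Kós (see [8], [9]). Erdélyi [9] proved $N\le c_N\le \pi N/2$. Related work treats polynomials of small norm with prescribed zeros on the unit circle [10], [11], and the growth of sparse Fourier sums outside an observation window [12], [13].

Also related is the analysis of Wang, Li, Peng, Liew and Vucetic [1], who optimize the multiplexing gain of NULAs in line-of-sight channels. They expand the steering vectors in powers of the aperture, so that a compact array behaves like a space of polynomials. They then show that the asymptotically optimal array consists of co-located groups, using a Lagrange basis in which each antenna contributes at most one. We apply the same expansion to directivity, which [1] does not consider, and co-located groups also appear in our proof, at every aperture. Our contributions are as follows.

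- We extend the directivity to arrays with co-located groups, and prove that it attains its maximum on this larger class.
- We prove two relations that hold for every groupwise array. They imply that the directivity never exceeds $N^2$, so $c_N=N$. They also show that only a single group attains this value.
- We prove the exact discrete inequality, allowing exponentials that grow as well as oscillate. It identifies the moving-average process that is hardest to predict from a finite past, and it gives an extrapolation bound with the optimal exponent near the window.

Several of our tools have precedents. Commutator formulas and endpoint differentiation for projection kernels are standard in random matrix theory [14]. Integration by parts against a weight is standard for orthogonal polynomials on the circle [15]. Abreu and Speckbacher [16] recently solved a different extremal problem by translating blocks of zeros of a global optimizer. The new step here is that stationarity fixes the modulus of every term in a Christoffel–Darboux sum.

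*Notations:* We write $\langle f,h\rangle=\int_0^1f\bar h\,dt$, $\|f\|^2=\langle f,f\rangle$ and $[f]=f(1)-f(0)$. The operator $\psi\phi^*$ maps $f$ to $\langle f,\phi\rangle\psi$. The conjugate transpose is $(\cdot)^H$, and $\oint$ denotes the mean over the unit circle.

## II. Preliminaries

### A. System Model

Consider $N$ isotropic elements at distinct positions $x_1,\dots,x_N$ on a line, with complex excitations $w_n$ and wavenumber $k_0$. Let $u$ be the cosine of the angle from the array axis. The array factor and the directivity in direction $u_0$ are
$$
F(u)=\sum_{n=1}^Nw_ne^{ik_0x_nu},\qquad \frac{|F(u_0)|^2}{\frac12\int_{-1}^1|F(u)|^2du}.
$$
Put $u=1-2t$ and $\lambda_n=-2k_0x_n$. The array factor becomes $f(t)=\sum_n a_ne^{i\lambda_nt}$, and the directivity becomes $|f(t_0)|^2/\|f\|^2$. The endfire directions are $t_0=0$ and $t_0=1$.

### B. Groupwise Arrays and Their Kernels

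For $\boldsymbol\lambda\in\mathbb R^N$, with repetitions allowed, let $V(\boldsymbol\lambda)$ be the solution space of
$$
\prod_{n=1}^N\Big(\frac{d}{dt}-i\lambda_n\Big)f=0 .
$$
Suppose that $\boldsymbol\lambda$ takes the distinct values $\mu_1,\dots,\mu_G$ with multiplicities $n_1,\dots,n_G$. We call it a *groupwise array* with centers $\mu_g$ and sizes $n_g$. The space $V(\boldsymbol\lambda)$ then has the basis
$$
e_{g,l}(t)=t^le^{i\mu_gt},\qquad 1\le g\le G,\quad 0\le l<n_g .
$$
A physical array is the case in which all $n_g=1$.

Let $b_1,\dots,b_N$ be an orthonormal basis of $V(\boldsymbol\lambda)$, and put $K(s,t)=\sum_nb_n(s)\overline{b_n(t)}$. By the Cauchy–Schwarz inequality, the maximum of $|f(t)|^2/\|f\|^2$ over this space is $K(t,t)$. The map $f(t)\mapsto\overline{f(1-t)}$ preserves the space and the norm. Hence the optimal endfire directivity is
$$
D(\boldsymbol\lambda)\doteq K(0,0)=K(1,1).
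$$

## III. Asymptotic Analysis

An array can degenerate in two ways: antennas can merge, or subarrays can move apart. The following theorem covers both.

**Theorem 1.**

(a) The function $D$ is real analytic on $\mathbb R^N$. It is invariant under permutations and common shifts of the $\lambda_n$, and $D(c,\dots,c)=N^2$.

(b) Let $\boldsymbol\lambda^{(k)}$ consist of $R$ subarrays $c_r^{(k)}+\boldsymbol\xi_r^{(k)}$. Suppose that $\boldsymbol\xi_r^{(k)}\to\boldsymbol\xi_r\in\mathbb R^{N_r}$, and that $|c_r^{(k)}-c_{r'}^{(k)}|\to\infty$ for $r\ne r'$. Then
$$
D(\boldsymbol\lambda^{(k)})\to\sum_{r=1}^RD(\boldsymbol\xi_r).
$$

The proof is in Appendix A. Part (a) contains Uzkov's limit and rests on the same Taylor expansion as [1].

## IV. Directivity Optimization

### A. Problem Formulation

Our problem is
$$
\textbf{P1:}\qquad \sup\ \frac{|f(t_0)|^2}{\|f\|^2}\quad\text{over distinct }\lambda_n,\ \text{nonzero }f\in V(\boldsymbol\lambda),\ \text{and }t_0\in[0,1].
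$$
Split $[0,1]$ at $t_0$ and rescale each part to unit length. This gives
$$
\|f\|^2\ge|f(t_0)|^2\left(\frac{t_0}{D(t_0\boldsymbol\lambda)}+\frac{1-t_0}{D((1-t_0)\boldsymbol\lambda)}\right). \tag{1}
$$
By (1) and the continuity of $D$, Problem **P1** has the same value as
$$
\textbf{P2:}\qquad \sup_{\boldsymbol\lambda\in\mathbb R^N}D(\boldsymbol\lambda).
$$

### B. Two Relations for Groupwise Arrays

Fix the sizes $n_g$ and regard $D$ as a function of the centers. Define
$$
D_g\doteq\frac{\partial D}{\partial\mu_g},\qquad q\doteq K(1,0).
$$
The quantity $q$ measures the coupling between the two endfire directions.

**Theorem 2.** Every groupwise array satisfies
$$
D=|q|^2+\sum_{g=1}^G\mu_gD_g \tag{2}
$$
and
$$
|q|\le\sum_{g=1}^G\sqrt{n_g^2+D_g^2}. \tag{3}
$$

The proof is in Appendix B. Relation (2) comes from dilating the array. Relation (3) comes from writing $q$ as a sum with one term per group.

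### C. A Special Case: Stationary Arrays

Call an array *stationary* if $D_g=0$ for every $g$. Substituting this into (2) and (3) gives the following.

**Corollary 1.** A stationary groupwise array satisfies $D=|q|^2\le(n_1+\dots+n_G)^2=N^2$.

We therefore never need to locate the local maxima of $D$.

### D. The General Case

**Theorem 3.** For every $N\ge1$ and every $\boldsymbol\lambda\in\mathbb R^N$,
$$
D(\boldsymbol\lambda)\le N^2,
$$
with equality if and only if $\lambda_1=\dots=\lambda_N$. Consequently,
$$
\max_{0\le t\le1}|f(t)|\le N\|f\|\qquad\text{for all } f\in V(\boldsymbol\lambda), \tag{4}
$$
and the value of **P1** is $N^2$. For fixed $N\ge2$ and $L>0$, the directivities of all linear arrays with $k_0\max_{m,n}|x_m-x_n|\ge L$, in all directions, are bounded by a constant smaller than $N^2$.

The proof is in Appendix C.

Theorem 3 also has a consequence for line-of-sight channels. For distinct $\lambda_n$, let $\boldsymbol C(\tau)$ have entries $\int_0^1e^{i\tau(\lambda_m-\lambda_n)t}dt$. This is the channel gain matrix between a NULA and a continuous aperture, with $\tau$ the normalized aperture product. For small $\tau$, its determinant grows like $\tau^{N(N-1)}$, as in the discrete model of [1]. No faster growth occurs at any $\tau$.

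**Corollary 2.** For $N\ge2$, the function $\tau^{-N(N-1)}\det\boldsymbol C(\tau)$ is strictly decreasing on $(0,\infty)$.

This is also proved in Appendix C.

## V. Examples and Discussions

For $N=2$, put $d=k_0|x_1-x_2|$ and $\sigma=(\sin d)/d$. Inverting the $2\times2$ Gram matrix gives
$$
D=\frac{2(1-\sigma\cos d)}{1-\sigma^2},\qquad |q|=\frac{2|\cos d-\sigma|}{1-\sigma^2}.
$$

| Spacing | $d$ | $D$ | $\lvert q\rvert$ | Right side of (3) |
|---|---|---|---|---|
| Vanishing | $\to0$ | 4 | 2 | 2 |
| Quarter wavelength | $\pi/2$ | 3.363 | 2.141 | 2.146 |
| Half wavelength | $\pi$ | 2 | 2 | 2.099 |

We make two observations.

- At quarter-wavelength spacing, $|q|>N$. The bound $|q|\le N$ is thus false for general arrays, and passing to a maximizer is essential.
- The two design criteria favor different groupings. Multiplexing $K$ streams favors $K$ separated groups [1], while directivity favors one. By Theorem 1(b), widely separated groups achieve only $\sum_gn_g^2$.

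Theorem 3 concerns isotropic elements on a line. We do not prove the corresponding bound for non-collinear arrays or for directional elements.

## VI. Extension to Sampled Sums and Complex Exponents

The stationarity argument has a discrete form. For a nonnegative weight $w$ on the unit circle, define
$$
E_m(w)\doteq\min\Big\{\oint w|h|^2:\ h\text{ a polynomial},\ \deg h\le m,\ h(0)=1\Big\}.
$$

**Theorem 4.** Let $P$ be a polynomial of degree at most $N$, with $P(0)=1$ and no zeros in the open unit disc. Then, for every $m\ge0$,
$$
E_m(|P|^2)\le B_{m,N}\doteq\frac{m!\,(m+2N)!}{((m+N)!)^2}. \tag{5}
$$
Equality holds for $P(z)=(1-z)^N$.

The proof is in Appendix D. The quantity $E_m(|P|^2)$ is the mean-square error in predicting a moving-average process with unit innovation variance from its last $m$ values. So among such processes of order $N$, white noise differenced $N$ times is the hardest to predict, for every $m$.

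**Corollary 3.** Let $f_k=\sum_{n=1}^Na_nz_n^k$ with all $|z_n|\ge1$. For every $M\ge N$,
$$
|f_0|^2\le\left(\frac{\binom{M+N}{N}}{\binom MN}-1\right)\sum_{k=1}^M|f_k|^2 . \tag{6}
$$
The constant is optimal, even if all $|z_n|=1$.

**Corollary 4.** Let $f(t)=\sum_{n=1}^Na_ne^{\gamma_nt}$ with all $\operatorname{Re}\gamma_n\ge0$. For every $s\ge0$,
$$
|f(-s)|\le N\left(1+\sqrt e\,N\sqrt s\;e^{2N\sqrt s}\right)\|f\|. \tag{7}
$$
Even for purely imaginary $\gamma_n$, no such bound holds for all $N$ and $s$ with a smaller constant than $2$ in the exponent and a prefactor polynomial in $N$.

Both corollaries are proved in Appendix E. At $s=0$, (7) gives a second proof that $c_N=N$ and extends it to complex exponents. For an array, $s>0$ corresponds to the invisible region beyond endfire. Extrapolation bounds for sparse Fourier sums are the subject of [12], [13], but to our knowledge the optimal constant has not been identified before. The exponent in (7) is sharp for small $s$. We do not claim that it is sharp for large $s$.

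## VII. Conclusions

We have shown that the supremum of the directivity of $N$ isotropic antennas on a line is $N^2$, and that it is approached only as the aperture vanishes. This closes the gap $N\le c_N\le\pi N/2$ in the endpoint inequality for exponential sums. The same argument gives the exact discrete inequality and the optimal extrapolation exponent near the window. Whether $N^2$ also bounds arbitrary three-dimensional arrays is left open.

## VIII. Appendices

### A. Proof of Theorem 1

Let $h_r$ be the complete homogeneous symmetric polynomial of degree $r$, and define
$$
v_n(t;\boldsymbol\lambda)=\sum_{l\ge n-1}\frac{(it)^l}{l!}\,h_{l-n+1}(\lambda_1,\dots,\lambda_n),\qquad 1\le n\le N .
$$
These are the divided differences of $\lambda\mapsto e^{i\lambda t}$, and they are entire in $(t,\boldsymbol\lambda)$. With $v_0=0$, they satisfy $(d/dt-i\lambda_n)v_n=iv_{n-1}$, so they lie in $V(\boldsymbol\lambda)$. Since $v_n$ vanishes to order exactly $n-1$ at $t=0$, they form a basis.

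Put $\boldsymbol v=(v_1,\dots,v_N)^T$ and $\boldsymbol\Gamma=\int_0^1\boldsymbol v\boldsymbol v^Hdt$. Then
$$
K(s,t)=\boldsymbol v(t)^H\boldsymbol\Gamma^{-1}\boldsymbol v(s). \tag{8}
$$
The matrix $\boldsymbol\Gamma$ is positive definite and real analytic in $\boldsymbol\lambda$. Hence $D$ is real analytic.

A permutation leaves $V(\boldsymbol\lambda)$ unchanged. A common shift by $c$ multiplies it by $e^{ict}$, which leaves $D$ unchanged. The space $V(\boldsymbol0)$ consists of the polynomials of degree less than $N$. Its orthonormal Legendre basis has $|b_n(0)|^2=2n-1$, so $D(\boldsymbol0)=N^2$. This proves (a).

For (b), take $k$ large enough that different subarrays share no frequency, and use the basis
$$
e^{ic_r^{(k)}t}\,v_n(t;\boldsymbol\xi_r^{(k)}),\qquad 1\le r\le R,\quad 1\le n\le N_r .
$$
The factors $v_n(t;\boldsymbol\xi_r^{(k)})$ converge uniformly on $[0,1]$. By the Riemann–Lebesgue lemma, the Gram matrix tends to a block diagonal matrix whose blocks are the Gram matrices of the $\boldsymbol\xi_r$. The values of the basis at $t=0$ do not depend on $k$. Formula (8), which holds in any basis, now gives the limit. ∎

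### B. Proof of Theorem 2

*Step 1: dilation.* Let $K_T$ be the kernel of $V(\boldsymbol\lambda)$ in $L^2[0,T]$. It is given by (8) with $\boldsymbol\Gamma_T=\int_0^T\boldsymbol v\boldsymbol v^Hdt$. Since $d\boldsymbol\Gamma_T/dT=\boldsymbol v(T)\boldsymbol v(T)^H$, we have
$$
\frac d{dT}K_T(0,0)=-|K_T(T,0)|^2 .
$$
Rescaling the interval gives $K_T(0,0)=D(T\boldsymbol\lambda)/T$. Differentiating at $T=1$ yields $-D+\sum_g\mu_gD_g=-|q|^2$, which is (2).

*Step 2: two functions for each group.* Write $V=V(\boldsymbol\lambda)$, and let $\Pi$ be the orthogonal projection onto $V$. For each $g$ define:

- $\phi_g\in V$, by requiring that $\langle f,\phi_g\rangle$ be the coefficient of $e_{g,n_g-1}$ in $f$ for every $f\in V$;
- $\psi_g=(I-\Pi)\big(t^{n_g}e^{i\mu_gt}\big)$, which is orthogonal to $V$.

The functions $\phi_g$ are members of the basis dual to $\{e_{g,l}\}$. They play the role that the Lagrange polynomials play in [1].

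Let $X$ be multiplication by $t$. It maps each $e_{g,l}$ into $V$, except when $l=n_g-1$. Hence
$$
(I-\Pi)X\Pi=\sum_g\psi_g\phi_g^* .
$$
Subtracting the adjoint gives $X\Pi-\Pi X=\sum_g(\psi_g\phi_g^*-\phi_g\psi_g^*)$. Both sides have continuous kernels, so for all $s,t\in[0,1]$,
$$
(s-t)K(s,t)=\sum_g\Big(\psi_g(s)\overline{\phi_g(t)}-\phi_g(s)\overline{\psi_g(t)}\Big). \tag{9}
$$

*Step 3: boundary values.* Let $L_g=d/dt-i\mu_g$. Since $\mu_g$ is real,
$$
[f\bar h]=\langle L_gf,h\rangle+\langle f,L_gh\rangle \tag{10}
$$
for smooth $f$ and $h$. The operator $L_g$ maps $V$ into itself and lowers the polynomial degree in group $g$. Therefore $\langle L_gf,\phi_g\rangle=0$ for every $f\in V$. Moreover,
$$
L_g\psi_g=n_ge_{g,n_g-1}-L_g\Pi\big(t^{n_g}e^{i\mu_gt}\big)
$$
lies in $V$, and $\langle L_g\psi_g,\phi_g\rangle=n_g$.

Apply (10) to the pairs $(\phi_g,\phi_g)$, $(\psi_g,\psi_g)$ and $(\psi_g,\phi_g)$, using $\psi_g\perp V$. We obtain
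$$
|\phi_g(1)|=|\phi_g(0)|,\qquad |\psi_g(1)|=|\psi_g(0)|,\qquad [\psi_g\overline{\phi_g}]=n_g . \tag{11}
$$
Put $p_g=\psi_g(1)\overline{\phi_g(1)}$. By (11), $|p_g|=|p_g-n_g|$, and so
$$
\operatorname{Re}p_g=n_g/2 . \tag{12}
$$

*Step 4: moving one group.* Let a dot denote $\partial/\partial\mu_g$. Take $f\in V$ with fixed coefficients in the basis $\{e_{g',l}\}$. Then $\dot f$ is $it$ times the part of $f$ in group $g$. Differentiating $\Pi f=f$ gives
$$
\dot\Pi f=(I-\Pi)\dot f=i\langle f,\phi_g\rangle\psi_g .
$$
Thus $\dot\Pi\Pi=i\psi_g\phi_g^*$. Differentiating $\Pi^2=\Pi$ and using self-adjointness, we get
$$
\dot\Pi=\dot\Pi\Pi+(\dot\Pi\Pi)^*=i\psi_g\phi_g^*-i\phi_g\psi_g^* .
$$
By (8), the kernel $K(s,t)$ is jointly smooth in $s$, $t$ and the centers. We may therefore evaluate this identity at $s=t=1$, which gives
$$
D_g=-2\operatorname{Im}p_g . \tag{13}
$$

*Step 5: conclusion.* Set $(s,t)=(1,0)$ in (9). By (11), each of the two products belonging to group $g$ has modulus $|p_g|$. By (12) and (13), $2|p_g|=\sqrt{n_g^2+D_g^2}$. The triangle inequality gives (3). ∎

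### C. Proofs of Theorem 3 and Corollary 2

*The bound.* We use induction on $N$. For $N=1$ we have $D=1$.

Let $N\ge2$, and take a sequence along which $D$ tends to its supremum. By Theorem 1(a), this supremum is at least $N^2$. Pass to a subsequence along which every difference $\lambda_m-\lambda_n$ converges or tends to $\pm\infty$. Indices whose differences converge form subarrays as in Theorem 1(b).

If there were $R\ge2$ subarrays, the induction hypothesis would bound the limit by $\sum_rN_r^2<N^2$, a contradiction. Hence $R=1$, and after common shifts the subsequence converges to a maximizer of $D$ on $\mathbb R^N$.

View this maximizer as a groupwise array. Each center can move in both directions, so the array is stationary. Corollary 1 gives $D\le N^2$. Inequality (4) now follows from (1), and Theorem 1(a) shows that the value of **P1** is $N^2$.

*Equality.* Suppose that an array with $G\ge2$ distinct centers $\boldsymbol\mu$ has $D=N^2$. Keep the sizes fixed, and regard $\varepsilon=N^2-D$ as a nonnegative real analytic function on $\mathbb R^G$.

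Let $H>0$ bound the Hessian of $\varepsilon$ in a ball about $\boldsymbol\mu$. The gradient vanishes at $\boldsymbol\mu$, so for $\boldsymbol y$ close to $\boldsymbol\mu$,
$$
0\le\varepsilon\big(\boldsymbol y-\nabla\varepsilon(\boldsymbol y)/H\big)\le\varepsilon(\boldsymbol y)-\frac{|\nabla\varepsilon(\boldsymbol y)|^2}{2H}.
$$
Together with (3), this gives $|q|\le N+\frac12|\nabla\varepsilon|^2\le N+H\varepsilon$ near $\boldsymbol\mu$.

Put $\eta(T)=\varepsilon(T\boldsymbol\mu)$. By (2), for $T$ near $1$ and some constant $C$,
$$
T\eta'(T)=|q|^2-N^2+\eta(T)\le C\eta(T).
$$
Since $\eta\ge0$ and $\eta(1)=0$, Grönwall's inequality forces $\eta=0$ on an interval to the right of $1$. By analyticity, $\eta$ vanishes identically. But Theorem 1(b) gives $\eta(T)\to N^2-\sum_gn_g^2>0$ as $T\to\infty$. This is a contradiction.

*Apertures bounded below.* Suppose that $D\to N^2$ along arrays whose apertures are bounded below. The subsequence argument above would give a maximizer with at least two groups, which we have excluded. So $D$ stays below a constant smaller than $N^2$ on such arrays. For other directions use (1), in which one of $t_0$ and $1-t_0$ is at least $1/2$. ∎

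*Proof of Corollary 2.* The Gram matrix of the functions $e^{i\lambda_nt}$ on $[0,\tau]$ is $\tau\boldsymbol C(\tau)$. As in Step 1 of Appendix B, the logarithmic derivative of its determinant is $K_\tau(\tau,\tau)=D(\tau\boldsymbol\lambda)/\tau$. Hence
$$
\tau\frac d{d\tau}\log\det\boldsymbol C(\tau)=D(\tau\boldsymbol\lambda)-N<N(N-1).\qquad ∎
$$

### D. Proof of Theorem 4

We use Szegő's theorem [17]: if $w\ge0$ and both $w$ and $\log w$ are integrable, then $E_m(w)$ decreases to $\exp\oint\log w$ as $m\to\infty$.

We first prove (5) for the weights
$$
w(z)=\prod_{j=1}^J|z-\zeta_j|^{2a},\qquad \zeta_j=e^{i\theta_j},\quad a=N/J, \tag{14}
$$
where $J$ is any positive integer. These weights satisfy $\oint\log w=0$. Each factor is bounded and absolutely continuous, and it depends on $\theta_j$ in a $C^1$ manner as an element of $L^1$. Hence $E_m(w)$ is continuous in $(\theta_1,\dots,\theta_J)$ and has partial derivatives. Let $\kappa_m$ be its maximum.

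*Step 1: orthogonality.* Let $h$ be the minimizing polynomial, and write $E=E_m(w)$. Then
$$
\oint wh\bar z^k=0\quad(1\le k\le m),\qquad \oint wh=E . \tag{15}
$$
Let $\tilde h(z)=z^m\overline{h(1/\bar z)}$. On the circle, $|\tilde h|=|h|$ and $\overline{\tilde h}=\bar z^mh$. By (15), $\tilde h$ is orthogonal with weight $w$ to every polynomial of degree less than $m$.

Put $\beta=\oint wh\bar z^{m+1}$. The polynomial $h-(\beta/E)z\tilde h$ is orthogonal to $z,\dots,z^{m+1}$, so it is the minimizer of degree $m+1$. This gives the Levinson recursion
$$
E_{m+1}(w)=E\,\big(1-|\beta|^2/E^2\big). \tag{16}
$$

*Step 2: integration by parts.* By (15),
$$
\oint wh^2\bar z^{m+1}=\beta,\qquad \oint wh\,zh'\,\bar z^{m+1}=0 .
$$
With $z=e^{i\theta}$, we also have
$$
-i\,\partial_\theta\log w=a\sum_j\frac{z+\zeta_j}{z-\zeta_j}=-N+2a\sum_j\frac z{z-\zeta_j}.
$$
The function $\partial_\theta(wh^2\bar z^{m+1})$ has mean zero. Expanding it gives
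$$
(m+N+1)\beta=2a\sum_jI_j,\qquad I_j\doteq\oint\frac{wh\overline{\tilde h}}{z-\zeta_j}. \tag{17}
$$
These integrals converge absolutely because $a>0$.

*Step 3: the modulus of each term.* Put $C_j=\oint w\overline{\tilde h}/(z-\zeta_j)$. The difference quotients of $h$ and $\tilde h$ at $\zeta_j$ have degree less than $m$. Orthogonality therefore gives
$$
I_j=h(\zeta_j)C_j,\qquad \oint\frac{w|h|^2}{z-\zeta_j}=\tilde h(\zeta_j)C_j .
$$
These two numbers have the same modulus. Since $h$ is a minimizer,
$$
\partial_{\theta_j}E=\oint|h|^2\,\partial_{\theta_j}w=-a\oint w|h|^2\cot\frac{\theta-\theta_j}2 .
$$
Using $\zeta_j/(z-\zeta_j)=-\frac12-\frac i2\cot\frac{\theta-\theta_j}2$, we obtain
$$
|I_j|=\Big|-\frac E2+\frac i{2a}\,\partial_{\theta_j}E\Big| . \tag{18}
$$

*Step 4: maximizing.* Choose the $\theta_j$ so that $E=\kappa_m$. All partial derivatives vanish there, so (17) and (18) give $|\beta|/E\le N/(m+N+1)$. By (16),
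$$
\kappa_{m+1}\ge\kappa_m\Big(1-\frac{N^2}{(m+N+1)^2}\Big)=\kappa_m\,\frac{B_{m+1,N}}{B_{m,N}} .
$$
Thus $\kappa_m/B_{m,N}$ is nondecreasing in $m$. Szegő's theorem and Dini's theorem on the compact parameter torus give $\kappa_m\to1$. Also $B_{m,N}\to1$. Hence $\kappa_m\le B_{m,N}$ for every $m$.

When $J=1$, rotation invariance makes the derivative in (18) vanish, and (17) has a single term. All the inequalities are then equalities, so $E_m(|1-z|^{2N})=B_{m,N}$.

*Step 5: general $P$.* Write $P(z)=\prod_{n=1}^N(1-\bar\xi_nz)$ with $|\xi_n|\le1$. Let $\omega$ be the average of the harmonic measures of the $\xi_n$ on the unit circle, taking a point mass when $|\xi_n|=1$. For all but finitely many $z$ on the circle,
$$
\log|P(z)|=N\int\log|z-\zeta|\,d\omega(\zeta).
$$
Draw $\zeta_1,\zeta_2,\dots$ independently from $\omega$. By the strong law of large numbers and Fubini's theorem, almost surely the weights (14) converge to $|P|^2$ almost everywhere as $J\to\infty$. They are bounded by $4^N$, so they converge in $L^1$.

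The quantity $E_m$ depends continuously on a positive definite matrix of finitely many moments. Hence (5) passes to the limit. ∎

### E. Proofs of Corollaries 3 and 4

*Proof of Corollary 3.* Take $P(z)=\prod_n(1-z/z_n)$ and $m=M-N$. Let $h$ be the minimizer for $|P|^2$, and write $p=Ph=\sum_{k=0}^Mp_kz^k$. Then $p_0=1$, and Theorem 4 gives
$$
\delta^2\doteq\sum_{k\ge1}|p_k|^2\le B_{M-N,N}-1=\frac{\binom{M+N}N}{\binom MN}-1 . \tag{19}
$$
Since $p(z_n)=0$ for every $n$,
$$
\sum_{k=0}^Mp_kf_{k-l}=0\qquad\text{for every integer }l. \tag{20}
$$
Taking $l=0$ and applying the Cauchy–Schwarz inequality proves (6).

For distinct nodes, the vectors representing the functional $(f_1,\dots,f_M)\mapsto f_0$ are exactly the vectors $-(p_1,\dots,p_M)$ obtained from admissible polynomials $h$. The squared norm of this functional is therefore $E_m(|P|^2)-1$. Letting the nodes tend to $1$ along the circle shows that (6) is optimal. ∎

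*Proof of Corollary 4.* Put $f_k=f(k/M)$ and $z_n=e^{\gamma_n/M}$, and take $p$ and $\delta$ as above. The right side of (19) equals $(N^2+o(1))/M$ as $M\to\infty$. The case $s=0$ follows from (6) by Riemann sums, so assume $s>0$.

The polynomial $h$ has no zero $\xi$ in the open disc. Otherwise, replacing its factor $1-z/\xi$ by $1-\bar\xi z$ would reduce the weighted norm. So $p$ has no zeros in the open disc. Hence $\log|p|$ is the Poisson integral of its boundary values, which have mean zero.

On the circle, the function $U=|p|^2-1-\log|p|^2$ is nonnegative and has mean $\delta^2$. It also satisfies $-\log|p|^2\le1+U$. Bounding the Poisson kernel gives
$$
|p(z)|^{-2}\le\exp\Big(1+\frac{1+r}{1-r}\,\delta^2\Big),\qquad |z|=r<1 .
$$
Write $1/p=\sum_{k\ge0}d_kz^k$, where $d_0=1$. Apply Parseval's identity to $(1-p)/p$ on $|z|=r$, and then the Cauchy–Schwarz inequality. For every integer $S\ge1$,
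$$
\sum_{k=0}^{S-1}|d_k|\le1+\sqrt S\,\delta\,r^{-S}\exp\Big(\frac12+\frac{1+r}{2(1-r)}\,\delta^2\Big). \tag{21}
$$

For $l\ge1$, equation (20) gives
$$
y_l\doteq\sum_{k<l}p_kf_{k-l}=-\sum_{k\ge l}p_kf_{k-l},\qquad\text{so}\qquad |y_l|\le\delta\Big(\sum_{k=0}^{M-1}|f_k|^2\Big)^{1/2}.
$$
Inverting this convolution yields $f_{-S}=\sum_{l=1}^Sd_{S-l}\,y_l$.

Take $S=\lceil sM\rceil$ and $r=\exp(-N/(M\sqrt s))$, and let $M\to\infty$. The bound on $|y_l|$ has limit superior at most $N\|f\|$. The right side of (21) has limit superior at most $1+\sqrt e\,N\sqrt s\,e^{2N\sqrt s}$. This proves (7).

For optimality, Appendix A shows that every polynomial of degree less than $N$ is a locally uniform limit of sums with $N$ distinct real frequencies. The Chebyshev polynomial $f(t)=\cos((N-1)\arccos(1-2t))$ has $\|f\|\le1$ and
$$
f(-s)\ge\tfrac12\exp\big(2(N-1)\operatorname{arcsinh}\sqrt s\,\big).
$$
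Given $c<2$, fix $s>0$ so small that $2\operatorname{arcsinh}\sqrt s>c\sqrt s$. Letting $N\to\infty$ rules out the exponent $cN\sqrt s$ with any prefactor polynomial in $N$. ∎

## References

[1] P. Wang, Y. Li, Y. Peng, S. C. Liew, and B. Vucetic, "Non-uniform linear antenna array design and optimization for millimeter wave communications," arXiv:1608.04771, 2016.

[2] A. I. Uzkov, "An approach to the problem of optimum directive antennae design," *C. R. (Doklady) Acad. Sci. URSS*, vol. 53, 1946.

[3] E. E. Altshuler, T. H. O'Donnell, A. D. Yaghjian, and S. R. Best, "A monopole superdirective array," *IEEE Trans. Antennas Propag.*, vol. 53, 2005.

[4] M. T. Ivrlač and J. A. Nossek, "Toward a circuit theory of communication," *IEEE Trans. Circuits Syst. I*, vol. 57, 2010.

[5] D. E. Weston, "Jacobi sensor arrangement for maximum array directivity," *J. Acoust. Soc. Am.*, vol. 80, 1986.

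[6] A. T. Parsons, "Maximum directivity proof for three-dimensional arrays," *J. Acoust. Soc. Am.*, vol. 82, 1987.

[7] P. Borwein and T. Erdélyi, "Nikolskii-type inequalities for shift invariant function spaces," *Proc. Amer. Math. Soc.*, vol. 134, 2006.

[8] G. Kós, "Two Turán type inequalities," *Acta Math. Hungar.*, vol. 119, 2008.

[9] T. Erdélyi, "Inequalities for exponential sums," *Sb. Math.*, vol. 208, 2017.

[10] M. Lachance, E. B. Saff, and R. S. Varga, "Inequalities for polynomials with a prescribed zero," *Math. Z.*, vol. 168, 1979.

[11] V. Totik and P. P. Varjú, "Polynomials with prescribed zeros and small norm," *Acta Sci. Math. (Szeged)*, vol. 73, 2007.

[12] X. Chen and E. Price, "Estimating the frequency of a clustered signal," in *Proc. ICALP*, 2019.

[13] R. Zhang, "Optimal extrapolation bounds for sparse Fourier sums," arXiv:2607.10501, 2026.

[14] C. A. Tracy and H. Widom, "Fredholm determinants, differential equations and matrix models," *Comm. Math. Phys.*, vol. 163, 1994.

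[15] M. E. H. Ismail and N. S. Witte, "Discriminants and functional equations for polynomials orthogonal on the unit circle," *J. Approx. Theory*, vol. 110, 2001.

[16] L. D. Abreu and M. Speckbacher, "Optimal concentration in the Paley–Wiener space," arXiv:2607.19192, 2026.

[17] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1*. Amer. Math. Soc., 2005.
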